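\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:}\ \ }
\newcommand{\fin}{\ \ $\diamond$\medskip}

\begin{document}
\title[Generic spectral gaps]{On the Dynamics of Parabolic Equations with Variable Diffusion: Generic Spectral Gaps in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator $-\dv(\sigma\nabla\,\cdot)$ with a continuous, possibly degenerate, scalar coefficient, on an arbitrary domain of $\R^N$, $N\geq2$. We prove that for a Baire generic coefficient, in the topology of locally uniform convergence, the Dirichlet eigenvalues satisfy $\limsup(\lambda_{n+1}-\lambda_n)/\lambda_{n+1}^{\theta}=\infty$ for every $\theta<1$. On finite unions of boxes this holds for uniformly elliptic coefficients in the uniform topology, with gaps as large as Weyl's law permits. Thus the spectral gap condition of inertial manifold theory, regarded as exceptional when $N\geq3$, is generic in every dimension. For one and the same residual set of coefficients, all dissipative reaction-diffusion systems with that diffusion, gradient or not, reduce to finite systems of ordinary differential equations.
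\end{abstract}
\maketitle

\section{Introduction}

Heat conduction in a composite, the neutron flux in a reactor and the order parameter of an inhomogeneous superconductor are governed by parabolic equations whose diffusion coefficient varies from point to point and has no reason to be smooth. A model problem, studied by Karachalios and Zographopoulos \cite{KZ} on a bounded or unbounded domain $\Omega\subseteq\R^N$, $N\geq2$, is
\begin{equation}\label{model}
\partial_t\phi-\dv(\sigma(x)\nabla\phi)-\lambda\phi+|\phi|^{2\gamma}\phi=0,\qquad \phi|_{\partial\Omega}=0 .
\end{equation}
Following Caldiroli and Musina \cite{CM}, they impose only lower bounds on $\sigma\in L^1_{\rm loc}(\Omega)$:
\smallskip

\noindent$(\mathcal H_\alpha)$\ \ for some $\alpha\in(0,2)$, $\liminf_{x\to z}|x-z|^{-\alpha}\sigma(x)>0$ at all $z\in\overline\Omega$;
\smallskip

\noindent$(\mathcal H^\infty_\beta)$\ \ if $\Omega$ is unbounded, also $\liminf_{|x|\to\infty}|x|^{-\beta}\sigma(x)>0$ for some $\beta>2$.
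\smallskip

\noindent The Dirichlet operator $\T=-\dv(\sigma\nabla\,\cdot)$ then has discrete spectrum $0<\lambda_1\leq\lambda_2\leq\cdots$. Under a restriction on $\gamma$, they obtain a global attractor, a global branch of nonnegative equilibria and, for bounded $\Omega$, the convergence of nonnegative solutions. They ask what can be said for larger exponents and for the complex Ginzburg-Landau equation \cite[Remark 5.4]{KZ}.

Behind such questions lies a central problem of the theory of dissipative systems: {\em is the whole long-time dynamics that of finitely many ordinary differential equations?} The answer is affirmative if there is an inertial manifold, that is, a finite dimensional invariant Lipschitz graph whose orbits track all solutions exponentially \cite{FST}. For nonlinearities that are Lipschitz from $\mathrm D(\T^\theta)$ to $L^2$, its existence follows from the {\em spectral gap condition}
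\begin{equation}\label{SG}
\limsup_{n\to\infty}\frac{\lambda_{n+1}-\lambda_n}{\lambda_{n+1}^{\theta}}=\infty .
\end{equation}
Reaction terms correspond to $\theta=0$ and advection terms to $\theta=1/2$. Weyl's law $\lambda_n\sim Cn^{2/N}$ works against (\ref{SG}), since the mean spacing is bounded for $N=2$ and tends to zero for $N\geq3$. In the latter case even $\theta=0$ is regarded as very exceptional, the sphere being the standard example \cite[Section 7]{Z23}.

{\em Our purpose is to show that, among continuous diffusion coefficients, (\ref{SG}) is the rule, for all $\theta<1$ and in all dimensions.}

We use two spaces of coefficients. Fix a nonnegative $\sigma_0\in C(\R^N)$ satisfying $(\mathcal H_\alpha)$ and $(\mathcal H^\infty_\beta)$ on $\R^N$, for instance $|x|^\alpha+|x|^\beta$. Its zero set $Z$ is finite and may be empty. We set
\begin{align*}
\mathcal X&=\{\sigma\in C(\Omega):\ \sigma\geq\sigma_0,\ \ \sigma=0\mbox{ on }Z\cap\Omega\},\\
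\mathcal Y&=\{\sigma\in C(\overline\Omega):\ \min\sigma>0\}\qquad(\Omega\mbox{ bounded}).
\end{align*}
The space $\mathcal X$, which reflects the setting of \cite{KZ}, carries the topology of locally uniform convergence, and $\mathcal Y$ that of uniform convergence. Both are Baire spaces. An open set is called {\em rectilinear} if it is the interior of a finite union of compact boxes with edges parallel to the axes. The main result, proved in Section 4, reads as follows.

\begin{theorem}\label{main1}
Let $\Omega\subseteq\R^N$, $N\geq2$, be a domain, and let $\varphi:(0,\infty)\to(0,\infty)$ be continuous, with $\varphi(t)/t\to0$ as $t\to\infty$. The coefficients $\sigma$ for which
\begin{equation}\label{gap}
\limsup_{n\to\infty}\frac{\lambda_{n+1}-\lambda_n}{\varphi(\lambda_{n+1})}=\infty
\end{equation}
form a residual subset

(i) of $\mathcal X$, for every $\Omega$, bounded or unbounded;

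(ii) of $\mathcal Y$, if $\Omega$ is rectilinear;

(iii) of $\mathcal Y$, if $\Omega$ is any bounded planar domain and $\varphi\equiv1$.
\end{theorem}

The hypothesis on $\varphi$ in (ii) is optimal, because Weyl's law gives $\lambda_{n+1}/\lambda_n\to1$ for every $\sigma\in\mathcal Y$. For comparison, the gaps of the Laplacian on the three dimensional cube are bounded.

Section 5 contains the consequences for the dynamics. We stress that {\em the residual set does not depend on the nonlinearity}, and that no Lyapunov functional is needed.

\begin{theorem}\label{main2}
In cases (i) and (ii) there is a residual set of coefficients with the following property. For all $m\geq1$, $\theta\in[0,1)$, $\kappa>0$, and every globally Lipschitz map $F:\mathrm D(\T^\theta)^m\to L^2(\Omega)^m$, the system $\partial_tu+\T u=F(u)$ has an inertial manifold which tracks every solution at the rate $e^{-\kappa t}$. In case (iii) the same holds with $\theta=0$.
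\end{theorem}

This covers, for example, $F(u)=g(x,u,\sqrt\sigma\nabla u)$, where $g(\cdot,0,0)\in L^2$ and $g$ is uniformly Lipschitz in its last two arguments. For nonlinearities of arbitrary growth we consider
\begin{equation}\label{system}
\partial_tu-\dv(\sigma\nabla u)=f(u),\qquad u|_{\partial\Omega}=0,
\end{equation}
where $f:\R^m\to\R^m$ is locally Lipschitz and, for some $\lambda,b,\gamma>0$,
\begin{equation}\label{diss}
f(0)=0,\qquad f(v)\cdot v\leq\lambda|v|^2-b|v|^{2\gamma+2}.
\end{equation}

\begin{corollary}\label{main3}
Let $\sigma$ belong to one of the residual sets of Theorem \ref{main2}, assume (\ref{diss}), and let $\kappa>0$. There are a spectral projection $P$ of $\T$ of finite rank, a Lipschitz map $\Phi:PL^2\to(I-P)L^2$, and a Lipschitz vector field $G$ on $PL^2$, such that:

(a) $p\mapsto p+\Phi(p)$ maps the bounded complete orbits of $\dot p=G(p)$ bijectively onto the complete orbits of (\ref{system}) which are bounded in $L^2$;

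(b) for each solution $u$ of (\ref{system}), some solution of $\dot p=G(p)$ satisfies $\|u(t)-p(t)-\Phi(p(t))\|_{L^2}=O(e^{-\kappa t})$ as $t\to\infty$.
\end{corollary}

The corollary applies to (\ref{model}) for every $\gamma>0$ and for data of either sign. It also applies to the complex Ginzburg-Landau equation with real diffusion, where $f(\phi)=\lambda\phi-(1+i\omega)|\phi|^{2\gamma}\phi$. One projection $P$ serves for all $\lambda$ in a bounded interval. Over that interval all equilibria, periodic orbits and connecting orbits are therefore those of ordinary differential equations in a fixed dimension.

Theorem \ref{main1} rests on Proposition \ref{open}. It states that a uniformly small change of $\sigma$ clears an interval $[\Lambda,(1+c)\Lambda]$ of all eigenvalues, with $c$ {\em independent of $\Lambda$}. The number of eigenvalues to be removed is of order $\Lambda^{N/2}$. We first add to a piecewise constant diffusion a weak separable potential with exponentially thin spectral bands. This opens gaps inside each piece. The main difficulty is that waves travelling along the interfaces, their intersections and the boundary could fill these gaps again. We exclude them by an induction on the codimension. The potential is then read as a density, the density is absorbed in an anisotropic diffusion by a change of variables, and the anisotropic diffusion is approximated by scalar ones through homogenization.

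Several ingredients are borrowed. Producing thin bands by concatenating periodic blocks is an idea of Avila \cite{Av}, carried to the continuum in \cite{DFL}. Damanik, Fillman and Gorodetski \cite{DFG} used sums of such one dimensional operators to obtain Cantor spectra in $\R^N$; theirs is the closest spectral result known to us. The change of variables is that of Rivi\`ere and Ye \cite{RY}, and the approximation by scalar coefficients goes back to Marino and Spagnolo \cite{MaS}. We prove the versions that we need. Gaps for periodic divergence form operators are classically obtained at {\em high} contrast \cite{HL}, whereas a category argument requires arbitrarily low contrast about a variable background.

We close with a brief account of earlier work on inertial manifolds. The sharp form of the gap condition is due to Miklav\v ci\v c \cite{Mi} and Romanov \cite{R94}, and it cannot be dropped for abstract equations \cite{EKZ}. Mallet-Paret and Sell \cite{MPS} replaced it by spatial averaging, for scalar equations on rectangles and on the three dimensional cube. With constant diffusion and Neumann conditions, normally hyperbolic inertial manifolds may fail to exist for scalar equations on the four dimensional cube \cite{MPSS}, and for cubic systems on the three dimensional cube \cite{R16}. Advection is delicate already for $N=1$; see \cite{KoZ} and the recent work \cite{Ku}. Surveys are given in \cite{Z14,Z23}.

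\section{Preliminaries}

{\bf Function spaces and eigenvalues.}\ \ We write $\|\cdot\|$ for the $L^2$ norm. The energy space $D^{1,2}_0(\Omega,\sigma)$ is the completion of $C_0^\infty(\Omega)$ in the norm $(\int\sigma|\nabla u|^2)^{1/2}$. For $\sigma\in\mathcal X$ it is contained in $D_0^{1,2}(\Omega,\sigma_0)$, which embeds compactly in $L^2(\Omega)$ (\cite{CM}, \cite[Remark 2.4]{KZ}). For $\sigma\in\mathcal Y$ it is $H^1_0(\Omega)$. The operator $\T$ is defined by this quadratic form, and
\begin{equation}\label{minmax}
\lambda_n(\sigma,\Omega)=\inf_{\substack{Y\subset C_0^\infty(\Omega)\\ \dim Y=n}}\ \max_{u\in Y,\ \|u\|=1}\int_\Omega\sigma|\nabla u|^2dx .
\end{equation}
Hence $\lambda_n$ is nondecreasing in $\sigma$, continuous on $\mathcal Y$, and upper semicontinuous on $\mathcal X$. We call an interval {\em free} for an operator if it does not meet the spectrum. If each $\lambda_n$ converges along a sequence of problems, a compact interval which is free for the limit is eventually free along the sequence.

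\smallskip
{\bf Homogenization.}\ \ For symmetric matrix coefficients with common ellipticity bounds on a bounded open set, we use the following properties of $H$-convergence \cite[Chapter 1]{Al}. Convergence almost everywhere implies $H$-convergence. The notion is local, so it may be checked on each of finitely many disjoint open sets covering the domain up to a null set. A periodic coefficient $a(jx)$ $H$-converges, as $j\to\infty$, to the constant matrix given by the cell problem. Finally, $H$-convergence implies the convergence of each Dirichlet eigenvalue.

\smallskip
{\bf Capacity.}\ \ We refer to \cite{AH}. A property holds q.e.\ if it holds outside a set of zero $H^1$-capacity. Finite sets have zero capacity and are removable for $H^1$. A function $u\in H^1(\R^N)$ has Lebesgue points q.e., and it belongs to $H^1_0(D)$ if and only if it vanishes q.e.\ outside $D$. Deleting from $D$ a relatively closed set of zero capacity does not change $H^1_0(D)$.

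\smallskip
We also recall the classical existence theorem for inertial manifolds.

\begin{theorem}\label{IM}{\rm(\cite{Mi,R94}; see \cite[Section 2]{Z14})}
Let $A$ be a positive self-adjoint operator with compact inverse and eigenvalues $\lambda_n$ in a Hilbert space. Let $0\leq\theta<1$ and $\|F(u)-F(v)\|\leq L\|A^\theta(u-v)\|$. Suppose that $\lambda_{n+1}-\lambda_n>L(\lambda_n^\theta+\lambda_{n+1}^\theta)$, and let $P$ project on the first $n$ eigenvectors. Then $\partial_tu+Au=F(u)$ has an invariant manifold in $\mathrm D(A^\theta)$ which is the graph of a Lipschitz map $\Phi$ over the range of $P$. It contains all bounded complete orbits. For every solution $u$ there is a solution $v$ on it with $\|A^\theta(u-v)(t)\|=O(e^{-\lambda_nt})$.
\end{theorem}

\section{Gaps for a Piecewise Constant Diffusion with a Weak Potential}

In this section the unit of length is comparable to the wavelength, and we look for a gap inside $(1,2)$. We start with the one dimensional potential.

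\begin{lemma}\label{thin}
For all small $\ep>0$ there is a $1$-Lipschitz function $V$ on $\R$, of period $\ell\in[1,\ep^{-6}]$ and mean zero, with $|V|\leq18\ep$ and the following property. If $\Sigma$ is the spectrum of $-d^2/dx^2+V$ in $L^2(\R)$, then $\Sigma\cap(-\infty,5]$ is a union of at most $\ep^{-6}$ intervals, each of length at most $e^{-1/(5\ep)}$.
\end{lemma}

\pf For $\omega\in[\ep,3]$ put
\[
V_\omega(x)=2\ep\omega\sin2\omega x+\ep^2\sin^4\omega x,\qquad
\psi(x)=\sin(\omega x)\exp\Big(\ep\int_0^x\sin^2\omega y\,dy\Big).
\]
Then $|V_\omega|\leq3\ep\omega\leq3\omega^2$, and differentiation gives $-\psi''+V_\omega\psi=\omega^2\psi$. Let $\Delta(E)$ be the trace of the transfer matrix of $V_\omega$ at energy $E$ over the period $\pi/\omega$. With $t=\pi\ep/(4\omega)$ we have $\psi(x+\pi/\omega)=-e^{2t}\psi(x)$, so $|\Delta(\omega^2)|=2\cosh2t$. In the variable $\omega x\in[0,\pi]$ the equation has bounded coefficients and spectral parameter $E/\omega^2$. Hence, for $|E-\omega^2|\leq\ep^3$ and small $\ep$,
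\[
|\Delta(E)|\geq2\cosh2t-C\ep^3/\omega^2\geq2\cosh t ,
\]
because $2\cosh 2t-2\cosh t\geq3t^2$. Restrict $V_\omega$ to an interval starting at $0$ which consists of whole periods and has length between $\ep^{-2}$ and $2\ep^{-2}$. For these energies, the transfer matrix across this block has norm at least $e^{1/(4\ep)}$.

Take one such block for each $\omega^2=\ep^2+i\ep^3\leq9$, $i=0,1,\dots$. Take also a block of length $\ep^{-2}$ on which the potential equals $2\ep^2$, joined to zero by linear pieces of length one. It gives the same growth for all $E\leq\ep^2$. Place the blocks side by side and repeat periodically. The resulting potential $W$ is $1$-Lipschitz, $|W|\leq9\ep$, and its period is $\ell\leq C\ep^{-5}$. For every $E\leq6$, some transfer matrix of $W$ has norm at least $e^{1/(4\ep)}$.

By Floquet theory \cite[Section XIII.16]{RS}, each band of $W$ is the range of a continuous monotone function $E(\vartheta)$, $0\leq\vartheta\leq\pi$, analytic in the interior. The corresponding solution satisfies $\psi(x+\ell)=e^{i\vartheta}\psi(x)$, and we normalize $\int_0^\ell|\psi|^2=1$. Differentiating the eigenvalue of $(-i\,d/dx+\vartheta/\ell)^2+W$ gives $E'(\vartheta)=2J$, where $J=\mathrm{Im}(\overline\psi\psi')$ is constant in $x$.

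Suppose $E(\vartheta)\leq6$. On every unit interval $\psi$ has $L^2$ norm at most one, so the equation gives $|\psi|+|\psi'|\leq C$. The Wronskian matrix of $\mathrm{Re}\,\psi$, $\mathrm{Im}\,\psi$ thus has bounded entries and determinant $J$. If $J\neq0$, all transfer matrices have norm at most $C/|J|$. Consequently $|E'(\vartheta)|\leq Ce^{-1/(4\ep)}$, and the part of each band below $6$ has length at most $e^{-1/(5\ep)}$. Comparison with the zero potential shows that at most $C\ell$ bands meet $(-\infty,6]$. We obtain $V$ by subtracting from $W$ its mean.\fin

The next lemma expresses that a gap is a local property. An operator $H$ is of {\em class $B$} if it is defined by a form
\[
\int_D\big(s|\nabla u|^2+Uu^2\big)dx,\quad u\in H^1_0(D),\qquad B^{-1}\leq s\leq B,\quad|U|\leq B,
\]
where $D\subseteq\R^d$ is open and $s,U$ are measurable. We allow $D=\emptyset$, with empty spectrum. Two such operators {\em agree} on an open cube $Q$ if their open sets have the same intersection with $Q$ and their coefficients coincide there.

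\begin{lemma}\label{count}
There is $K=K(d,B)\geq1$ with the following property. Let $H$ be of class $B$, $E\in[1,2]$, $c\in(0,1]$, $R=K/c$, and $Q_a=R(a+(-1,1)^d)$ for $a\in\Z^d$. Call $Q_a$ good if $H$ agrees on $Q_a$ with an operator of class $B$ for which $(E-c,E+c)$ is free. Let $\mathcal B$ be the union of the remaining cubes. Then the spectral subspace of $H$ for $[E-c/2,E+c/2]$ has dimension at most $K|D\cap\mathcal B|$.
\end{lemma}

\pf The constants $C$ depend only on $d$ and $B$. Choose $\chi_a\in C_0^\infty(Q_a)$ with $\sum\chi_a^2=1$ and $|\nabla\chi_a|\leq C/R$. Let $u$ belong to the spectral subspace and put $g=(H-E)u$. Then $\|g\|\leq\frac c2\|u\|$ and $\|u\|_{H^1}\leq C\|u\|$.

For a good cube, with comparison operator $H'$, set $w=(H'-E)^{-1}(\chi_au)$. We have $\|w\|\leq c^{-1}\|\chi_au\|$ and $\|w\|_{H^1}\leq Cc^{-1}\|\chi_au\|$. Both $\chi_au$ and $\chi_aw$ belong to $H^1_0(D\cap Q_a)$. Test the equation for $w$ with $\chi_au$, test that for $u$ with $\chi_aw$, and subtract:
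\[
\|\chi_au\|^2=\int\chi_agw\,dx+\int s\nabla\chi_a\cdot(u\nabla w-w\nabla u)\,dx .
\]
Thus $\|\chi_au\|\leq c^{-1}\|\chi_ag\|+CK^{-1}\|u\|_{H^1(Q_a)}$. The cubes have bounded overlap, so for large $K$
\[
\Big(\sum_{\rm good}\|\chi_au\|^2\Big)^{1/2}\leq\Big(\frac12+\frac CK\Big)\|u\|\leq\frac34\|u\| .
\]
Let $\zeta$ be the sum of $\chi_a^2$ over the other cubes. Then $\int\zeta u^2\geq\frac7{16}\|u\|^2$, whence $\|\zeta u\|\geq\frac7{16}\|u\|$. Therefore $u\mapsto v=\zeta u$ is injective, $v$ vanishes outside $D\cap\mathcal B$, and $\|\nabla v\|\leq C_1\|v\|$ with $C_1=C_1(d,B)$.

We finish as in Li and Yau \cite{LY}. Let $v_1,\dots,v_n$ be orthonormal functions of this form. Each Fourier transform satisfies $\int_{|\xi|\leq2C_1}|\hat v_i|^2\geq3/4$, while Bessel's inequality gives $\sum_i|\hat v_i(\xi)|^2\leq(2\pi)^{-d}|D\cap\mathcal B|$. Hence $n\leq C|D\cap\mathcal B|$.\fin

Fix a finite set $\mathcal S\subset[1,\infty)$. A {\em $j$-pattern} is a function $s:\R^j\to\mathcal S\cup\{\infty\}$ which is constant on each open orthant. Values on the coordinate hyperplanes are ignored, and the value $\infty$ marks the exterior of the domain. Let $D_s$ be the interior of the closure of $\{s<\infty\}$. With $V$ from Lemma \ref{thin} and $\mu\in\R$, let $H_{s,\mu}$ be the operator in $L^2(D_s)$ with form
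\begin{equation}\label{pattern}
\int_{D_s}s(x)\Big(|\nabla u|^2+\Big(\mu+\sum_{i=1}^jV(x_i)\Big)u^2\Big)dx,\qquad u\in H^1_0(D_s).
\end{equation}
For $j=0$ this is the number $s\mu$, or the empty operator if $s=\infty$. It is essential that $s$ multiplies the potential as well: this allows us to separate the variables tangent to an interface. The parameter $\mu$ stands for the energy in these variables.

\begin{proposition}\label{common}
There is $p=p(N)$ such that, for all small $\ep$, some interval $(E-c,E+c)\subset(1,2)$ with $c\geq\ep^p$ is free for $H_{s,0}$, for all $N$-patterns $s$ simultaneously.
\end{proposition}

\pf The constants $C$ depend only on $N$ and $\mathcal S$; in particular there are at most $C$ patterns. Let $\Sigma_i$ be the $i$-fold sum $\Sigma+\dots+\Sigma$, with $\Sigma_0=\{0\}$. We prove, for $j=0,\dots,N$, the assertion
\smallskip

\noindent$(\mathcal P_j)$\ \ {\em some open interval $I_j\subset(1,2)$, of length at least $\ep^{p_j}$, is free for $H_{s,\mu}$, for all $j$-patterns $s$ and all $\mu\in\Sigma_{N-j}$.}
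\smallskip

\noindent Here $p_0=6N+1$ and $p_j=(j+1)p_{j-1}+6N+1$. The proposition is $(\mathcal P_N)$, with $p=p_N+1$.

Only finitely many $\mu$ need to be considered. If $\mu>4$, then $H_{s,\mu}\geq3$. If $\mu\leq4$, each of its summands is at most $5$. By Lemma \ref{thin}, such a $\mu$ lies within $Ne^{-1/(5\ep)}$ of a fixed set $\mathcal N_j\subset\Sigma_{N-j}\cap[-1,5N]$ with at most $\ep^{-6N}$ elements. Moreover $\|H_{s,\mu}-H_{s,\mu'}\|\leq C|\mu-\mu'|$. It is therefore enough to find an interval of length $2\ep^{p_j}$ which is free for all $s$ and all $\mu\in\mathcal N_j$. Its middle half will serve as $I_j$.

For $j=0$ we must avoid at most $C\ep^{-6N}$ points of $(1,2)$, which is possible.

Assume $(\mathcal P_{j-1})$. Let $s$ be a $j$-pattern and $\mu\in\mathcal N_j$. On a half-space $\{\pm x_i>0\}$, $s$ equals a $(j-1)$-pattern $s'$ in the other variables. Extend it independently of $x_i$ to $\R^j$, and let $H'$ be the corresponding operator (\ref{pattern}). Its form domain is $L^2(\R;H^1_0(D_{s'}))\cap H^1(\R;L^2(D_{s'}))$. The spectral representation of $-\partial_i^2+V(x_i)$ transforms $H'$ into a direct integral of the operators $H_{s',\mu+\nu}$, $\nu\in\Sigma$. Since $\mu+\nu\in\Sigma_{N-j+1}$, the interval $I_{j-1}$ is free for $H'$.

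Now apply Lemma \ref{count} to $H_{s,\mu}$ and $I_{j-1}$. Every cube $Q_a$ with $a\neq0$ lies in one of these half-spaces, so it is good. Hence $H_{s,\mu}$ has at most $C|I_{j-1}|^{-j}$ spectral points in the middle half of $I_{j-1}$. All $s$ and all $\mu\in\mathcal N_j$ together contribute at most $C\ep^{-6N}|I_{j-1}|^{-j}$ points. These leave a free interval of length at least $C^{-1}\ep^{6N}|I_{j-1}|^{j+1}\geq2\ep^{p_j}$.\fin

\section{Generic Spectral Gaps}

We must now trade the potential for a change of the diffusion coefficient. This takes two lemmas, which follow \cite{RY} and \cite{MaS} respectively.

\begin{lemma}\label{jac}
There is $C=C(N)$ with the following property. Divide a cube $Q$ into $2^{Nm}$ equal subcubes, $m\geq1$. Let $\rho$ be constant on each of them and have mean one, with $|\rho-1|\leq\delta$ and $Cm\delta\leq1$. Then some bi-Lipschitz map $\Psi$ of $Q$ onto itself fixes $\partial Q$ pointwise and satisfies $\det D\Psi=\rho$ and $|D\Psi-I|\leq Cm\delta$ a.e.
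\end{lemma}

\pf (a) Consider a fixed box cut into two equal boxes. For small $t$ we construct a piecewise affine self-map which fixes the boundary, has Jacobian $1+t$ on one half and $1-t$ on the other, and has derivative $I+O(t)$.

Triangulate the box so that both halves are unions of simplices. Split each simplex $\Delta$ into the pyramids $[z_\Delta,F]$ over its facets $F$, where $z_\Delta$ is the centre of the inscribed ball. If $\Delta$ and $\Delta'$ share $F$, the segment $[z_\Delta,z_{\Delta'}]$ crosses $F$ at an interior point $y_F$, since both inscribed balls touch $F$ at interior points. Move $y_F$ along this segment, and extend conically to the union of the two pyramids, keeping its boundary fixed. The Jacobian is constant on each pyramid, and any small volume can be transferred in this way from one to the other.

The adjacency graph of the simplices is connected. So there are transfers of size $O(t)$ for which the resulting map $\Theta$ satisfies $|\Theta(\Delta)|=(1\pm t)|\Delta|$, with the required signs. Let $z^*_\Delta=z_\Delta+O(t)$ be the point whose barycentric coordinates are determined by
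\[
|[z_\Delta^*,F]|\,/\,|\Delta|=|\Theta([z_\Delta,F])|\,/\,|\Theta(\Delta)|\quad\mbox{for all facets $F$ of $\Delta$}.
\]
Map each $[z_\Delta^*,F]$ affinely onto $[z_\Delta,F]$, fixing $F$, and then apply $\Theta$. This composition has the stated properties.

(b) Bisect $Q$ in the coordinate directions, cyclically, $Nm$ times. Only $N$ shapes of boxes occur. Let $\rho_i$ be the average of $\rho$ over the boxes of generation $i$, so that $\rho_0=1$ and $\rho_{Nm}=\rho$. On the two halves of a box of generation $i-1$ we have $\rho_i/\rho_{i-1}=1\pm t$ with $t=O(\delta)$. By (a) there is a map $\Psi_i$ which preserves these boxes, with $\det D\Psi_i=\rho_i/\rho_{i-1}$ and $D\Psi_i=I+O(\delta)$. The maps $\Psi_{i'}$ with $i'>i$ preserve the boxes on which $\det D\Psi_i$ is constant. Hence $\Psi=\Psi_1\circ\dots\circ\Psi_{Nm}$ has Jacobian $\rho$, and $|D\Psi-I|\leq(1+O(\delta))^{Nm}-1$.\fin

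\begin{lemma}\label{iso}
Let $D$ be the interior of a finite union of closed cubes of a grid, and let $s>0$ be constant on each cube. Let $a$ be a measurable symmetric matrix field with $(1-\delta)sI\leq a\leq(1+\delta)sI$, where $\delta\leq1/8$. Then there are scalar functions $\tau_j$ with $|\tau_j-s|\leq C(N)\sqrt\delta\,s$, whose Dirichlet eigenvalues in $D$ converge to those of $a$.
\end{lemma}

\pf Averages of $a$ over finer and finer dyadic subcubes obey the same bounds and converge a.e. By a diagonal argument we may therefore assume that $a$ is constant on each of finitely many subcubes. On one of them choose orthonormal coordinates $y$ in which
\[
a=(1+\delta)s\ \mathrm{diag}(1-t_1^2,\dots,1-t_N^2),\qquad0\leq t_i\leq\sqrt{2\delta}.
\]
Let $r(y)=\mathrm{sign}\sin2\pi y$, $\tau(y)=(1+\delta)s\prod_i(1+t_ir(y_i))$ and $\tau_j(y)=\tau(jy)$. The cell problem is solved by the functions $w_i(y_i)$ with $w_i'=1-t_ir(y_i)$. Indeed, $\nabla w_i$ has mean $e_i$, and the flux
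\[
\tau\nabla w_i=(1+\delta)s(1-t_i^2)\prod_{l\neq i}(1+t_lr(y_l))\,e_i
\]
is divergence free, with mean $ae_i$. Thus $\tau_j$ $H$-converges to $a$ on each subcube, and so on $D$.\fin

\begin{proposition}\label{open}
Let $D$ be rectilinear, $\sigma\in C(\overline D)$ and $0<\eta<\min\sigma$. There is $c_0\in(0,1)$ such that, for every sufficiently large $\Lambda$, one can find $g\in C_0^\infty(D)$ with $|g|\leq\eta$ and
\[
\lambda_n(\sigma+g,D)\notin[\Lambda,(1+c_0)\Lambda]\quad\mbox{for all } n.
\]
\end{proposition}

\pf After multiplication by a constant, $\sigma\geq1$. Cut $\R^N$ by finitely many hyperplanes $\{x_i=b\}$, so that $\overline D$ is a union of the resulting closed boxes and $\sigma$ oscillates by at most $\eta/2$ on each. On each box of $D$ let $s$ be one of the values of $\sigma$ there, and put $s=\infty$ elsewhere. This fixes the finite set $\mathcal S$. Below, $C$ depends only on $N$ and $\mathcal S$. We take $\ep$ small, and $V,\ell,E,c$ as in Lemma \ref{thin} and Proposition \ref{common}.

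(a) {\em Rescaling.} Put $k=(\Lambda/E)^{1/2}$. Let $\Gamma$ be a product of increasing piecewise linear maps of the coordinates, which sends each $b$ to a point of $\ell\Z$ nearest to $kb$ and is linear in between. For fixed $\ep$ we have $D\Gamma=k(I+O(1/k))$. Set $D_k=\Gamma(D)$ and $s_k=s\circ\Gamma^{-1}$. Then $D_k$ is made of cells of the grid $\ell\Z^N$, and $s_k$ is constant on each cell.

Consider the Dirichlet operator $H=-\dv(s_k\nabla\,\cdot)+s_k\sum_iV(x_i)$ in $D_k$. For large $k$, each cube of Lemma \ref{count} meets at most one cutting hyperplane in each direction. On that cube $H$ agrees with a translate, by a vector of $\ell\Z^N$, of one of the operators of Proposition \ref{common}. All cubes are thus good, and $[E-c/2,E+c/2]$ is free for $H$.

(b) {\em From the potential to a density.} We have $H-E=-\dv(s_k\nabla\,\cdot)-E\rho$, where
\[
\rho=1-E^{-1}s_k\sum_iV(x_i).
\]
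On each cell $\rho$ is $C$-Lipschitz, has mean one, and satisfies $|\rho-1|\leq C\ep$. Let $\tilde\rho$ be its average over the subcubes of side $2^{-m}\ell$. Since $\ell\leq\ep^{-6}$ and $c\geq\ep^p$, we achieve $|\tilde\rho-\rho|\leq c/16$ with $m\leq C\log(1/\ep)$. Suppose that
\begin{equation}\label{weighted}
-\dv(s_k\nabla v)=\mu\tilde\rho v,\qquad v\in H^1_0(D_k),
\end{equation}
with $|\mu-E|\leq c/8$. Then $\|(H-E)v\|=\|(\mu\tilde\rho-E\rho)v\|\leq\frac38c\|v\|$, so $v=0$.

(c) {\em From the density to a scalar diffusion.} Apply Lemma \ref{jac} to $\tilde\rho$ on each cell. We obtain a bi-Lipschitz map $\Psi$ of $D_k$ which preserves the cells, with $\det D\Psi=\tilde\rho$ and $|D\Psi-I|\leq C\ep\log(1/\ep)$. Define $a$ by $a\circ\Psi=s_k\tilde\rho^{-1}D\Psi\,D\Psi^{T}$. For $v=u\circ\Psi$,
\[
\int\tilde\rho v^2=\int u^2,\qquad\int s_k|\nabla v|^2=\int a\nabla u\cdot\nabla u .
\]
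Hence $-\dv(a\nabla\,\cdot)$ has the same eigenvalues as (\ref{weighted}), and $|a-s_kI|\leq C\ep\log(1/\ep)$. Lemma \ref{iso} gives a scalar coefficient $\tau$ for which $[E-c/8,E+c/8]$ is free, with
\[
|\tau-s_k|\leq C\sqrt{\ep\log(1/\ep)}\leq\eta/2 .
\]
The last inequality fixes $\ep$, and so $c$, independently of $k$.

(d) {\em Return to $D$.} By (\ref{minmax}), $\lambda_n(\tau\circ\Gamma,D)=k^2(1+O(1/k))\lambda_n(\tau,D_k)$, uniformly in $n$. Since $E\leq2$, the interval $[\Lambda,(1+c/32)\Lambda]$ is free for $\tau\circ\Gamma$ when $k$ is large. Also $|\tau\circ\Gamma-\sigma|\leq\eta$. Approximate $\tau\circ\Gamma-\sigma$ a.e.\ by functions $g\in C_0^\infty(D)$ with $|g|\leq\eta$. The eigenvalues converge, and the assertion follows with $c_0=c/32$.\fin

For an integer $M\geq1$, let $\mathcal G_M$ be the set of coefficients such that
\begin{equation}\label{GM}
\lambda_{n+1}>M\quad\mbox{and}\quad\lambda_{n+1}-\lambda_n>M\varphi(\lambda_{n+1})\quad\mbox{for some }n .
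\end{equation}
Property (\ref{gap}) holds on $\bigcap_M\mathcal G_M$. To prove Theorem \ref{main1} it suffices to show that each $\mathcal G_M$ has dense interior. In $\mathcal Y$ these sets are open.

\medskip
\noindent{\bf A. Rectilinear domains. Proof of Theorem \ref{main1} (ii):}\ \ Apply Proposition \ref{open} with $D=\Omega$. For large $\Lambda$ we have $\lambda_1(\sigma+g,D)\leq\lambda_1(\sigma+\eta,D)<\Lambda$. So the free interval lies between two consecutive eigenvalues, and
\[
\lambda_{n+1}>\Lambda,\qquad\lambda_{n+1}-\lambda_n\geq\frac{c_0}{1+c_0}\lambda_{n+1}.
\]
Since $c_0$ is independent of $\Lambda$ and $\varphi(t)=o(t)$, (\ref{GM}) holds for large $\Lambda$. As $\eta$ is arbitrarily small, $\mathcal G_M$ is dense. The connectedness of $D$ was not used.\fin

\noindent{\bf B. Planar domains. Proof of Theorem \ref{main1} (iii):}\ \ Extend $\sigma$ to a positive continuous function on the closure of an open square $D\supset\overline\Omega$. Take $g$ from Proposition \ref{open} and dilate by $k=\sqrt\Lambda$. The interval $(1,1+c_0)$ is free for the dilated operator on $kD$. We apply Lemma \ref{count} to the operator with the same coefficient on $k\Omega$. Every cube which does not meet $\partial(k\Omega)$ is good. Therefore an interval of length $c_0\Lambda/2$ above $\Lambda$ contains at most
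\[
C\Lambda\,\big|\{x\in\Omega:\ \mathrm{dist}(x,\partial\Omega)\leq C/k\}\big|
\]
of the eigenvalues $\lambda_n(\sigma+g,\Omega)$, with $C$ independent of $\Lambda$. These boundary layers decrease to the empty set, so the bound is $o(\Lambda)$. The longest free subinterval thus has length tending to infinity, and $\sigma+g\in\mathcal G_M$ for large $\Lambda$.\fin

\noindent{\bf C. Arbitrary domains. Proof of Theorem \ref{main1} (i):}\ \ Let $\sigma\in\mathcal X$, $\eta>0$, and a nonempty compact set $K\subset\Omega$ be given. We look for an interior point of $\mathcal G_M$ within $3\eta$ of $\sigma$ on $K$. The idea is to make the medium highly conducting outside a rectilinear set.

(a) {\em Construction.} Take a grid so fine that all its closed cubes meeting $K$ lie in $\Omega$, and a large box made of grid cubes which contains these. Select those closed cubes $Q$ of the box for which $Q\setminus\Omega$ has zero capacity. Let $D$ be the interior of their union. Then $K\subset D$ and $H^1_0(D)=H^1_0(D\cap\Omega)$.

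Extend $\sigma|_K$ to a continuous function $\tilde\sigma\geq\sigma_0$ on $\R^N$. By part A, applied to $\tilde\sigma+2\eta$, there is $\tau\in C(\R^N)$ with $\eta\leq\tau-\tilde\sigma\leq3\eta$, such that the eigenvalues $\lambda_n(\tau,D)$ satisfy (\ref{GM}). Choose an increasing sequence of continuous functions $0\leq\zeta_j\leq1$, with compact supports in $\Omega\setminus Z$, which eventually equal one on each compact subset of $\Omega\setminus Z$. Put
\[
\sigma_j=\sigma_0+\zeta_j\big(\tau-\sigma_0+j\,\mathrm{dist}(\cdot,D)\big),\qquad j\geq1 .
\]
This is an increasing sequence in $\mathcal X$. On $D$, $\sigma_j$ is a convex combination of $\sigma_0$ and $\tau$. For large $j$ it equals $\tau$ on $K\cap\{\sigma\geq\eta\}$, while $|\sigma_0-\sigma|\leq\eta$ on the rest of $K$. Hence $|\sigma_j-\sigma|\leq3\eta$ on $K$.

(b) {\em We claim that $\lambda_n(\sigma_j,\Omega)\to\lambda_n(\tau,D)$ for each $n$.} Using test functions from $C_0^\infty(D\cap\Omega)$, we see that the sequence increases to a limit $\lambda^*\leq\lambda_n(\tau,D)$. Along a subsequence, the first $n$ orthonormal eigenfunctions converge weakly in $D^{1,2}_0(\Omega,\sigma_0)$ and strongly in $L^2$. Their limits span a space of dimension $n$. Let $u$ be a unit vector in it, extended by zero. By monotonicity and weak lower semicontinuity, $\int\sigma_i|\nabla u|^2\leq\lambda^*$ for each $i$. Letting $i\to\infty$ we get
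\[
\int_D\tau|\nabla u|^2\leq\lambda^*,\qquad\nabla u=0\ \mbox{ a.e.\ outside } D .
\]
Since $u\in L^2\cap H^1_{\rm loc}(\R^N\setminus Z)$ and $Z$ is finite, $u\in H^1(\R^N)$. It vanishes q.e.\ outside $\Omega$, being a limit in $H^1_{\rm loc}(\R^N\setminus Z)$ of functions from $C_0^\infty(\Omega)$.

Outside the large box $u$ is constant, hence zero. On a cube $Q$ of the box which was not selected, $u$ is constant too. By the Lebesgue point property it takes this value q.e.\ on the closed cube. As $Q\setminus\Omega$ has positive capacity, the constant is zero. Thus $u=0$ q.e.\ outside $D$, so $u\in H^1_0(D)$. The min-max principle gives $\lambda_n(\tau,D)\leq\lambda^*$, which proves the claim. In particular $\sigma_j\in\mathcal G_M$ for large $j$.

(c) {\em Each such $\sigma_j$ is an interior point of $\mathcal G_M$.} Let $\sigma'\to\sigma_j$ in $\mathcal X$. On the support of $\zeta_j$ the convergence is uniform and $\sigma_j$ has a positive minimum. Elsewhere $\sigma'\geq\sigma_0=\sigma_j$. Therefore $\sigma'\geq(1-o(1))\sigma_j$ throughout $\Omega$. Together with upper semicontinuity, this shows that every $\lambda_n$ is continuous at $\sigma_j$. The strict inequalities (\ref{GM}) thus persist near $\sigma_j$.\fin

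\section{Applications to the Dynamics of Parabolic Systems}

\noindent{\bf Proof of Theorem \ref{main2}:}\ \ In cases (i) and (ii) apply Theorem \ref{main1} with $\varphi(t)=t/\log(2+t)$. On the resulting residual set, (\ref{SG}) holds for all $\theta<1$ at once. In case (iii) it holds for $\theta=0$. Letting $\T$ act on $m$ components changes the multiplicities but not the gaps. Whatever the Lipschitz constant of $F$, the hypothesis of Theorem \ref{IM} is therefore met by some $n$ with $\lambda_n\geq\kappa$.\fin

By a solution of (\ref{system}) we mean a function $u\in C([0,\infty);L^2)$ which satisfies the equation, with $\partial_tu$ and $\T u$ in $L^2_{\rm loc}((0,\infty);L^2)$. This includes the solutions considered in \cite{KZ}.

\medskip
\noindent{\bf Proof of Corollary \ref{main3}:}\ \ Let $y$ be the positive decreasing solution of $y'=\lambda y-by^{2\gamma+1}$ with $y(0+)=\infty$. For a solution $u$ put $z=(|u|-y)^+$, and test (\ref{system}) with $zu/|u|$. Since $\nabla u:\nabla(zu/|u|)\geq|\nabla z|^2$, condition (\ref{diss}) gives
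\[
\frac12\frac d{dt}\|z\|^2+\int_\Omega\sigma|\nabla z|^2\leq\int_\Omega z\big(\lambda|u|-b|u|^{2\gamma+1}-y'\big)\leq\lambda\|z\|^2 .
\]
As $\|z(t)\|\to0$ for $t\to0$, Gronwall's lemma yields $z=0$. Thus $|u|\leq R:=y(1)$ for $t\geq1$, and complete orbits satisfy $|u|\leq R$ at all times.

Let $\pi_R$ be the nearest point projection of $\R^m$ on the ball of radius $R$. The map $F(u)=f(\pi_Ru)$ is globally Lipschitz in $L^2$. Every solution of (\ref{system}) solves $\partial_tu+\T u=F(u)$ for $t\geq1$, and every complete orbit does so for all $t$.

Conversely, let $u$ be a bounded complete orbit of the truncated equation, and put $z=(|u|-R)^+$. Since $\lambda R-bR^{2\gamma+1}=y'(1)<0$, the same test gives $\frac d{dt}\|z\|^2\leq-2\lambda_1\|z\|^2$ on $\R$. Boundedness forces $z=0$. The two equations therefore have the same bounded complete orbits.

Now apply Theorem \ref{IM} with $\theta=0$, as in the previous proof, and set $G(p)=-\T p+PF(p+\Phi(p))$. This gives (a) and (b). The projection $P$ depends on $f$ only through a bound for its Lipschitz constant on the ball of radius $R$. For (\ref{model}) and the Ginzburg-Landau equation it can thus be chosen independently of $\lambda$ in a bounded interval.\fin

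\begin{remark}
(Regularity of the coefficient) These are category statements about continuous coefficients. They do not decide (\ref{SG}) for a prescribed coefficient, such as $\sigma\equiv1$ on a given planar domain. The perturbations $g$ oscillate rapidly, and we make no claim about genericity in spaces of smooth functions.
\end{remark}

\begin{remark}
(Curved boundaries) Part (i) uses the freedom, present in \cite{CM,KZ}, for $\sigma$ to be large near $\partial\Omega$ and near infinity. In the uniform topology, on a smooth bounded domain, the argument of part B leaves $O(\Lambda^{(N-1)/2})$ eigenvalues in an interval of length comparable to $\Lambda$. For $N=3$ this just fails to give unbounded gaps. We do not know whether Theorem \ref{main1} (ii) extends to all smooth bounded domains.
\end{remark}

\end{document}
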